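\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Large four-genera of two-solvable and two-bipolar knots]{A short proof that two-solvable and two-bipolar knots can have large four-genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cha, Miller and Powell proved that there are knots of arbitrarily large topological $4$-genus which are $2$-solvable and $2$-bipolar and bound height four gropes in $D^4$. We give a short proof of their theorem, with no computer calculations. Our examples come from a connected sum of copies of $9_{46}$ by satellite operations along the commutators of the band meridians of a Seifert surface. These curves generate a twisted homology module, and the connected sum decomposition alone makes that module too large to die in the exterior of a surface of small genus.
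\end{abstract}

\maketitle

\section{Introduction}

The topological \emph{$4$-genus} $g_4(K)$ of a knot $K\subset S^3$ is the least genus of a locally flat oriented surface in $D^4$ bounded by $K$, and $K$ is \emph{slice} when this number is zero. Cochran, Orr and Teichner~\cite{COT03} measure the distance from sliceness in another way. Their \emph{$h$-solvable} knots, which include the knots bounding \emph{gropes} of height $h+2$ in $D^4$, become harder to tell from slice knots as $h$ grows. The \emph{$h$-bipolar} knots of Cochran, Harvey and Horn~\cite{CHH13} play a similar role in the smooth category.

Cha asked whether an $h$-solvable knot can have arbitrarily large $4$-genus~\cite[Remark~5.6]{Cha08}. Gilmer~\cite{Gil82} had found algebraically slice knots of large $4$-genus, and Cha~\cite{Cha08} found such knots with vanishing Casson-Gordon invariants. Their abelian and metabelian methods stop short of $h=2$, a case that was settled by Cha, Miller and Powell.

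\begin{thm}[\cite{CMP21}]\label{thm:main}
For every integer $g\ge 0$ there is a knot $K$ with $g_4(K)>g$ which is $2$-solvable, is $2$-bipolar, and bounds a smoothly embedded framed grope of height four in $D^4$.
\end{thm}

The purpose of this article is to give a simpler proof, using different knots. We do not address the question for $h>2$.

\subsubsection*{Outline of the argument}
Let $R$ be the connected sum of $N=9g+3$ copies of $9_{46}$. It has a Seifert surface with $2N$ bands, whose meridians we call $x_1,\dots,x_{2N}$. We obtain $K$ by satellite operations along curves $\eta_{ij}$ representing the commutators $[x_i,x_j]$, with large sums of trefoils as companions. A genus $g$ surface for $K$ would give a $4$-manifold $W$ with $b_2(W)=2g$ whose boundary is the zero-surgery on $K$. An $L^{(2)}$-signature estimate rules this out, provided that some $\eta_{ij}$ survives in a suitable solvable quotient of $\pi_1(W)$.

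The survival is the crux, and we deduce it from one inequality, Lemma~\ref{lem:duality}, used twice. Over $\Z$ it yields a Casson-Gordon character which extends over $W$ and is nontrivial on $k\ge 4g+2$ summands of $R$. The resulting twisted first homology of the boundary needs at least $k-1$ generators, just as for a free product of $k$ cyclic groups. Over $\C[t^{\pm1}]$ the inequality then says that this module cannot die in $W$. But it is generated by lifts of the $\eta_{ij}$.

\subsubsection*{Comparison with earlier work}
The plan of counting generators of a Casson-Gordon type module over a commutative principal ideal domain, and then using $L^{(2)}$-signatures over an amenable group with torsion, is that of~\cite{CMP21}. There each infection curve lies in a single summand, and the zero-surgery is replaced by the disjoint union of the zero-surgeries on the summands. Each summand must then supply twisted homology of its own, of order prime to its Alexander polynomial so that it can be separated from the summands with trivial character. Suitable seed knots and curves are verified by computer.

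What is new here is to let the curves run between summands. They then see the homology created by the connected sum itself, a phenomenon familiar from the Casson-Gordon nullity~\cite[Proposition~2.5]{FG03}. Since they generate the whole module, no part of it has to be separated from another. This removes the computer calculations, the coprimality conditions and the twisted homology of disconnected manifolds. Commutators of curves on a fibre surface were used as infection curves in~\cite{CT07}; other borrowed ideas are credited where they occur. No result of~\cite{CMP21} is assumed.

\subsubsection*{Organization of the paper}
Sections~\ref{sec:background} and~\ref{sec:twisted} collect background. Section~\ref{sec:examples} describes the knots and states the genus bound. Section~\ref{sec:count} contains three lemmas on twisted homology, from which the bound is deduced in Section~\ref{sec:proof}. Section~\ref{sec:gropes} treats bipolarity and gropes.

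\section{Filtrations and $L^{(2)}$-signatures}\label{sec:background}

We write $E_K$ for the exterior of a knot $K$, $M_K$ for its zero-surgery, and $G^{(h)}$ for the $h$th derived subgroup of a group $G$. Our $4$-manifolds are compact and oriented, and topological unless called smooth; they have the homotopy type of finite complexes. If $\eta$ is an unknot disjoint from a knot $L$, the \emph{satellite} $L_\eta(J)$ is formed by replacing a neighbourhood of $\eta$ with $E_J$, interchanging meridians and longitudes. After the operation, $\eta$ denotes its zero-framed longitude, which is now a meridian of $J$.

\subsection{Solvability, bipolarity and gropes}

A knot $K$ is \emph{$h$-solvable} if $M_K$ bounds a spin $4$-manifold $W$, with $H_1(M_K)\to H_1(W)$ an isomorphism, such that $H_2(W)$ has a basis of embedded surfaces with trivial normal bundles which meet once in dual pairs, are otherwise disjoint, and have fundamental groups mapping into $\pi_1(W)^{(h)}$. It is \emph{$h$-positive} if it bounds a smooth disc $\Delta$ in a smooth simply connected $V$ with $\partial V=S^3$, such that $H_2(V)$ has a basis of disjoint surfaces of square $+1$ in $V\ssm\Delta$ with fundamental groups mapping into $\pi_1(V\ssm\Delta)^{(h)}$. Using square $-1$ defines \emph{$h$-negative}, and \emph{$h$-bipolar} means both.

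\begin{prop}[{\cite[Section~2, Propositions~3.1 and~3.3]{CHH13}}]\label{prop:positive}
Smoothly slice knots are $h$-bipolar for all $h$, and connected sums of right-handed trefoils are $0$-positive. If $L$ is $h$-positive, $\eta\in\pi_1(E_L)^{(h)}$ and $J$ is $0$-positive, then $L_\eta(J)$ is $h$-positive. The mirror statements hold for negativity.
\end{prop}

A \emph{grope} of height one is an oriented surface with one boundary circle. One of height $h+1$ is such a surface with gropes of height $h$ attached along a symplectic basis of curves. It is \emph{annulus-like} if the bottom surface has two boundary circles instead, and \emph{capped} if discs are attached to symplectic bases of the top surfaces. In a $4$-manifold, gropes are smoothly embedded and \emph{framed}: they have the same neighbourhood as the standard model in $\mathbb{R}^3\times\mathbb{R}$. Caps are framed but only immersed, and may meet the rest of the grope, which is called the \emph{body}.

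\begin{prop}\label{prop:gropefacts}\leavevmode
\begin{enumerate}[\upshape(a)]
\item A knot bounding a grope of height $h+2$ in $D^4$ is $h$-solvable \textup{\cite[Theorem~8.11]{COT03}}.
\item A knot of Arf invariant zero bounds a capped grope of height two in $D^4$ \textup{\cite[Remark~8.14]{COT03}}. Hence it cobounds an annulus-like one with the unknot in $S^3\times[0,1]$.
\item Suppose that the longitude of $\eta$ in $E_\eta\times 0$ bounds a capped grope of height $h$ in $E_\eta\times[0,1]$ whose body misses $L\times[0,1]$. If $J$ and the unknot cobound an annulus-like capped grope of height $\ell$ in $S^3\times[0,1]$, then $L_\eta(J)$ and $L$ cobound one of height $h+\ell$ \textup{\cite[Section~4.1]{CK19}}.
\end{enumerate}
\end{prop}

\subsection{The $\rho$-invariant}

A closed oriented $3$-manifold $M$ with a homomorphism $\phi\colon\pi_1(M)\to\Gamma$ to a countable group has a Cheeger-Gromov invariant $\rho(M,\phi)\in\mathbb{R}$. If a $4$-manifold is equipped with a map of its fundamental group to $\Gamma$, then its $L^{(2)}$-signature minus its signature is the sum of the $\rho$-invariants of its boundary components; see~\cite[Section~5]{COT03}. Let $\rho_0(J)$ be the average over the unit circle of the Levine-Tristram signature of $J$. This is additive, and equals $-4/3$ and $4/3$ for the right- and left-handed trefoils.

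\begin{prop}\label{prop:rho}\leavevmode
\begin{enumerate}[\upshape(a)]
\item There is a constant $\kappa(M)$ with $|\rho(M,\phi)|\le\kappa(M)$ for all $\Gamma$ and $\phi$ \textup{\cite{ChG85}}.
\item The invariant $\rho(M_J,\phi)$ is $0$ if $\phi$ is trivial, and is $\rho_0(J)$ if $\phi$ has infinite cyclic image \textup{\cite[Proposition~5.13]{COT03}, \cite[Proposition~5.1]{COT04}}.
\item Let $p$ be prime, and let $\Gamma$ have a finite subnormal series whose quotients are abelian with no torsion prime to $p$. If $M=\partial W$ and $\phi$ extends over $W$, then the second $L^{(2)}$-Betti number of $W$ over $\Gamma$ is at most $\dim H_2(W;\F_p)$ \textup{\cite[Lemma~6.8]{CO12}, \cite[Theorem~3.11]{Cha14}}. Hence $|\rho(M,\phi)|\le 2\dim H_2(W;\F_p)$.
\end{enumerate}
\end{prop}

We need only a crude form of the satellite formula of~\cite[Lemma~2.3]{CHL09}.

\begin{lem}\label{lem:satellite}
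Let $K$ be obtained from $R$ by satellite operations along an unlink $\eta_1,\dots,\eta_r$, with companions $J_1,\dots,J_r$. If $\phi\colon\pi_1(M_K)\to\Gamma$ sends every $\eta_i$ into a torsion-free abelian normal subgroup $A$, then
\[
\Bigl|\rho(M_K,\phi)-\sum_{\phi(\eta_i)\ne1}\rho_0(J_i)\Bigr|\le\kappa(M_R)+2r.
\]
\end{lem}

\begin{proof}
The group $\pi_1(E_{J_i})$ is normally generated by $\eta_i$, so it maps into $A$, and thus through $H_1(E_{J_i})=\Z$. In particular $\phi$ kills the longitude of $J_i$. Attach $2$-handles to $M_K\times[0,1]$ along these longitudes, framed by the tori $\partial E_{J_i}$. This compresses the tori to spheres, along which we attach $3$-handles. The result is a cobordism from $M_K$ to $M_R\sqcup M_{J_1}\sqcup\dots\sqcup M_{J_r}$ over which $\phi$ extends. It has $r$ two-handles, so its signature and $L^{(2)}$-signature each have absolute value at most $r$. Now apply Proposition~\ref{prop:rho}(a) and~(b).
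\end{proof}

\section{Metabelian local coefficients}\label{sec:twisted}

Let $Z$ be a connected space with fundamental group $\pi$, such that $H_1(Z)\cong\Z$ is generated by a fixed loop $\mu$. Write $\wh Z$ for its double cover, and $\Z^-$ for the local system on $Z$ in which $\mu$ acts by $-1$. By the Wang sequence,
\[
B(Z):=H_1(Z;\Z^-)
\]
is the quotient of $\pi^{(1)}/\pi^{(2)}$ by the relations $\mu\gamma\mu^{-1}=\gamma^{-1}$. A \emph{character} will mean a homomorphism $\chi\colon B(Z)\to\C^\times$ whose image is a finite $3$-group. It determines a homomorphism
\[
\alpha_\chi\colon\pi\to(\im\chi)\rtimes\Z,\qquad \gamma\mu^n\mapsto(\chi(\gamma),n)\quad(\gamma\in\pi^{(1)}),
\]
where the generator of $\Z$ acts by inversion. It also determines a rank one local system $S_\chi$ on $\wh Z$ over $S:=\C[t^{\pm1}]$, in which $\gamma\mu^{2n}$ acts by $\chi(\gamma)t^n$. These are the coefficients of Casson and Gordon~\cite{CG86}.

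The group $\ker\alpha_\chi$ acts trivially on $S_\chi$, so taking homology classes defines a homomorphism
\begin{equation}\label{eq:class}
\ker\alpha_\chi\longrightarrow H_1(\wh Z;S_\chi).
\end{equation}
It factors through $H_1(\ker\alpha_\chi;\Q)$, because the target is a complex vector space. Since $\pi^{(2)}\subset\ker\alpha_\chi$, both lifts to $\wh Z$ of a loop in $\pi^{(2)}$ have classes in $H_1(\wh Z;S_\chi)$, well defined up to units.

We shall often use that $\omega-1$ is a unit of $S$ for every complex number $\omega\neq1$. For example, a connected space containing a loop with monodromy $\omega$ has vanishing twisted $H_0$.

\section{The examples and the genus bound}\label{sec:examples}

Fix $g\ge0$, and put $N=9g+3$ and $r=\binom{2N}{2}$.

\subsection{The seed knot}
The pretzel knot $P(3,-3,3)$, which is $9_{46}$, bounds a surface made of two discs joined by three twisted bands. Regard the two discs and the middle band as a single disc, to which the two outer bands are attached. Deleting either outer band leaves an unknotted, untwisted annulus. With suitable orientations the Seifert matrix is $\left(\begin{smallmatrix}0&1\\2&0\end{smallmatrix}\right)$.

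Let $F$ be the boundary connected sum of $N$ copies of this surface, with bands $b_{2n-1},b_{2n}$ in the $n$th copy, and let $R=\partial F$, a ribbon knot. The spine of $F$ lies in the plane of the diagram. So $S^3\ssm F$ is homotopy equivalent to a wedge of circles, namely the meridians $x_1,\dots,x_{2N}$ of the bands, joined to a basepoint above the diagram. The symmetrized Seifert matrix presents $B(M_R)$ on these generators. Hence
\[
B(M_R)=\F_3^{2N},\quad\text{with basis }x_1,\dots,x_{2N},
\]
and $x_{2n-1},x_{2n}$ span the part coming from the $n$th summand of $R$.

\subsection{The infection curves}
For each pair $i<j$, take small discs cutting across $b_i$ and $b_j$. Push a finger from the edge of each disc through the region above the diagram, until the fingertips touch at one point with the two boundary circles crossing at right angles. In coordinates near that point, the discs are $\{y=0,\,z\ge0\}$ and $\{x=0,\,z\le0\}$. Thicken each boundary circle to an annulus perpendicular to its disc. The two annuli overlap in a square of $\{z=0\}$ and form a punctured torus $T_{ij}$, with the two discs as caps. We choose these $r$ capped tori to be disjoint, and set $\eta_{ij}=\partial T_{ij}$. This is the usual Borromean curve around the two bands, and it has the following properties.
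\begin{enumerate}[(i)]
\item The torus $T_{ij}$ misses $F$. Its caps meet $F$ in one arc each, across $b_i$ and $b_j$ respectively.
\item In $\pi_1(S^3\ssm F)$, the curve $\eta_{ij}$ is conjugate to $[x_i,x_j]^{\pm1}$.
\item Compressing $T_{ij}$ along its first cap gives a disc $D_{ij}$, bounded by $\eta_{ij}$, which meets $F$ only in $b_i$. These discs are disjoint, so the $\eta_{ij}$ form an unlink.
\end{enumerate}
The surface $F$ and the capped tori persist under satellite operations along any of the $\eta_{ij}$. Loops missing a Seifert surface lie in the commutator subgroup. So by~(i), every $\eta_{ij}$ lies in the second derived subgroup of the group of $R$, and of each knot obtained by such operations.

\subsection{The knot $K$}
Choose an even integer
\begin{equation}\label{eq:m}
m>\kappa(M_R)+2r+4g.
\end{equation}
Let $J^+$ be the sum of $m$ right-handed trefoils and $J^-$ the sum of $(r+1)m$ left-handed trefoils. Define $K$ by performing a satellite operation on $R$ along every $\eta_{ij}$, $i<j$, with companion $J^+$ if $i$ is odd and $J^-$ if $i$ is even.

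\begin{thm}\label{thm:genus}
The knot $K$ has $g_4(K)>g$.
\end{thm}

Theorem~\ref{thm:main} follows from this and Propositions~\ref{prop:bipolar} and~\ref{prop:grope}.

\section{Counting generators of twisted homology}\label{sec:count}

For a finitely generated module $A$ over a principal ideal domain, let $\gen A$ be its least number of generators. Our first lemma is a form of an argument of Gilmer~\cite{Gil82}; compare \cite[Theorem~1.1(2)]{Cha08} and \cite[Section~7]{CMP21}.

\begin{lem}\label{lem:duality}
Let $X$ be a connected $4$-manifold with boundary $Y$, and let $\Lambda$ be a principal ideal domain with involution. Take homology with coefficients in a rank one local system over $\Lambda$ on $X$ whose monodromies $u$ satisfy $\bar u=u^{-1}$. If $I$ is the image of $H_1(Y)\to H_1(X)$, then
\[
\gen H_1(Y)\le\rk H_2(X)+2\gen I.
\]
\end{lem}

\begin{proof}
The kernel of $H_1(Y)\to I$ is the cokernel of $H_2(X)\to H_2(X,Y)$. By duality this is, up to conjugating scalars, the cokernel $U$ of $H^2(X,Y)\to H^2(X)$. So it suffices to show that $\gen U\le\rk H_2(X)+\gen I$.

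By the universal coefficient theorem, $H^2(X)$ contains $\Ext(H_1(X),\Lambda)$ with quotient $\Hom(H_2(X),\Lambda)$, which is free of rank $\rk H_2(X)$. Over $\Lambda$ the functor $\Ext(-,\Lambda)$ is right exact, so the exact sequence $0\to I\to H_1(X)\to H_1(X,Y)$ gives an exact sequence
\[
\Ext(H_1(X,Y),\Lambda)\to\Ext(H_1(X),\Lambda)\to\Ext(I,\Lambda)\to0.
\]
The first map is the restriction of $H^2(X,Y)\to H^2(X)$. Hence the image of $\Ext(H_1(X),\Lambda)$ in $U$ is a quotient of $\Ext(I,\Lambda)$. The latter is isomorphic to the torsion submodule of $I$, so needs at most $\gen I$ generators.
\end{proof}

The lemma applies to $\Z^-$, and to $S_\chi$ with the involution $zt^n\mapsto\bar zt^{-n}$. We bound the ranks that occur by reduction modulo a prime, in the spirit of~\cite[Lemma~4]{CG86}.

\begin{lem}\label{lem:rank}
Let $W$ be a connected $4$-manifold with $H_1(W)\cong\Z$ and $H_2(W)\cong\Z^{2g}$. Then $\rk H_2(W;\Z^-)\le2g$, and $\rk H_2(\wh W;S_\chi)\le4g$ for every character $\chi$ of $B(W)$.
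\end{lem}

\begin{proof}
A homomorphism of integral domains cannot raise the rank of a matrix. So changing coefficients along it cannot lower the rank of the homology of a finite free chain complex. Reduction modulo $2$ makes $\Z^-$ trivial, and $\dim H_2(W;\F_2)=2g$; this is the first claim.

The system $S_\chi$ is defined over $\Z[\zeta][t^{\pm1}]$, where $\zeta$ generates $\im\chi$. As $\zeta$ has order a power of $3$, there is a ring homomorphism $\Z[\zeta]\to\F_3$ with $\zeta\mapsto1$. It turns the twisted chain complex into $C_*(W_\infty;\F_3)$, where $W_\infty$ is the infinite cyclic cover, and $t$ acts as the square of a generator $s$ of the deck group. The rank of $H_2(W_\infty;\F_3)$ over $\F_3[t^{\pm1}]$ is twice its rank over $\F_3[s^{\pm1}]$. Setting $s=1$ bounds the latter by $\dim H_2(W;\F_3)=2g$.
\end{proof}

The next lemma is the reason for our choice of curves.

\begin{lem}\label{lem:seed}
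Let $\chi$ be a character of $B(M_R)$ which is nontrivial on exactly $k\ge1$ of the $N$ summands, and let $\mathcal H=H_1(\wh M_R;S_\chi)$. Then
\begin{enumerate}[\upshape(a)]
\item $\mathcal H$ is generated by the classes of the lifts of the $\eta_{ij}$;
\item $\gen\mathcal H\ge k-1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The module $\mathcal H$ is a quotient of $H_1(\wh E_R;S_\chi)$. The space $\wh E_R$ consists of two copies of the exterior of $F$ glued along two copies of $F$, and on each of these four pieces the monodromy is $\chi^{\pm1}$. The Seifert matrix is invertible modulo $3$, so push-offs of curves on $F$ generate $B(M_R)$. Thus the monodromy on each copy of $F$ is nontrivial, and its twisted $H_0$ vanishes. By the Mayer-Vietoris sequence, $\mathcal H$ is generated by the twisted $H_1$ of the two copies of the exterior of $F$.

Each copy is homotopy equivalent to the wedge of the circles $x_i$. Its twisted $H_1$ is therefore the kernel of the map $S^{2N}\to S$ sending the basis vector $e_i$ to $a_i:=\chi(x_i)^{\pm1}-1$. Some $a_j$ is a unit, so the kernel is generated by the vectors $a_ie_j-a_je_i$. By Fox calculus this vector is the class of $[x_i,x_j]$, and the claim follows from property~(ii).

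(b) The group $\pi_1(E_R)$ is the free product of the groups $G_1,\dots,G_N$ of the summands, amalgamated over $\langle\mu\rangle$. Let $Q_n$ be the image of the $n$th summand under $\chi$, so that $\alpha_\chi$ maps $G_n$ onto $Q_n\rtimes\Z$. Together these maps give an epimorphism
\[
\pi_1(E_R)\to Q\rtimes\Z,\qquad Q:=Q_1*\dots*Q_N,
\]
where the generator of $\Z$ inverts the elements of each $Q_n$. It factors through $\pi_1(M_R)$, because the longitude of $R$ is a product of elements of the groups $G_n^{(2)}$. The subgroup $Q\rtimes2\Z$ is a direct product, so we obtain an epimorphism $\pi_1(\wh M_R)\to Q$. The monodromy of $\C_\chi:=S_\chi/(t-1)$ factors through it, and hence $H_1(\wh M_R;\C_\chi)$ surjects onto $H_1(Q;\C_\chi)$.

Each of the $k$ nontrivial $Q_n$ is finite and acts nontrivially, so has $H_*(Q_n;\C_\chi)=0$. The Mayer-Vietoris sequence of a wedge then gives $H_1(Q;\C_\chi)\cong\C^{k-1}$. Finally $H_0(\wh M_R;S_\chi)=0$, so $\mathcal H/(t-1)\mathcal H\cong H_1(\wh M_R;\C_\chi)$. This has dimension at least $k-1$, as required.
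\end{proof}

These computations carry over to $K$. Collapsing each companion exterior to a solid torus, by a homology equivalence which is the identity on the boundary, defines a map $M_K\to M_R$. The systems $\Z^-$ and $S_\chi$ are trivial on these solid tori and their lifts, because $\eta_{ij}\in\pi_1(M_R)^{(2)}$. By the Mayer-Vietoris sequence and the five lemma, the map induces isomorphisms
\begin{equation}\label{eq:transfer}
B(M_K)\cong B(M_R),\qquad H_1(\wh M_K;S_\chi)\cong H_1(\wh M_R;S_\chi),
\end{equation}
and the second matches up the classes of the lifts of the $\eta_{ij}$.

\section{Proof of Theorem~\ref{thm:genus}}\label{sec:proof}

Suppose that $g_4(K)\le g$. After adding handles, $K$ bounds a locally flat surface $\Sigma\subset D^4$ of genus exactly $g$.

\medskip\noindent\emph{Step 1: a $4$-manifold.}
We follow~\cite[Proposition~5.1]{Cha08}. The surface has a normal bundle~\cite[Section~9.3]{FQ90}. Trivialize it so that a parallel copy of $\Sigma$ induces the zero map to $H_1(D^4\ssm\Sigma)\cong\Z$. View $\Sigma$ as the complement of a disc in the boundary of a genus $g$ handlebody $V$, and glue $V\times S^1$ to the exterior of $\Sigma$ along $\Sigma\times S^1$. The result $W$ has boundary $M_K$ and Euler characteristic $2g$, and $H_1(M_K)\to H_1(W)$ is an isomorphism by the Mayer-Vietoris sequence. As $H_1(W,M_K)=0$, duality shows that $H_3(W)=0$ and that $H_2(W)$ is free. Thus $H_2(W)\cong\Z^{2g}$.

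\medskip\noindent\emph{Step 2: a character.}
Let $I$ be the image of $B(M_K)=\F_3^{2N}$ in $B(W)$. Lemmas~\ref{lem:duality} and~\ref{lem:rank}, applied to $\Z^-$, give $2N\le2g+2\dim I$, that is, $\dim I\ge8g+3$. Choose $8g+3$ of the $x_i$ with linearly independent images in $I$, and a homomorphism $I\to\C^\times$ which is nontrivial on each of them. The roots of unity of $3$-power order form a divisible group and $B(W)$ is finitely generated, so this extends to a character $\chi$ of $B(W)$. Its restriction to $B(M_K)$ is nontrivial on at least $4g+2$ summands.

\medskip\noindent\emph{Step 3: some curve survives.}
By Lemma~\ref{lem:seed}(b), \eqref{eq:transfer} and Lemma~\ref{lem:rank},
\[
\gen H_1(\wh M_K;S_\chi)\ge4g+1>\rk H_2(\wh W;S_\chi).
\]
So by Lemma~\ref{lem:duality} the map $H_1(\wh M_K;S_\chi)\to H_1(\wh W;S_\chi)$ is nonzero. By Lemma~\ref{lem:seed}(a), a lift of some $\eta_{ij}$ has nonzero class in $H_1(\wh W;S_\chi)$.

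Let $P=\ker\alpha_\chi\subset\pi_1(W)$, and let $P_0$ be the kernel of $P\to H_1(P;\Q)$, a normal subgroup of $\pi_1(W)$. All the curves $\eta_{ij}$ lie in $P$. Since~\eqref{eq:class} vanishes on $P_0$, at least one of them does not lie in $P_0$.

\medskip\noindent\emph{Step 4: two estimates.}
Let $\Gamma=\pi_1(W)/P_0$, and let $\phi\colon\pi_1(M_K)\to\Gamma$ be induced by inclusion. The normal subgroup $A=P/P_0$ is torsion-free abelian, and $\Gamma/A\cong(\im\chi)\rtimes\Z$. So Proposition~\ref{prop:rho}(c) applies with $p=3$, and gives
\[
|\rho(M_K,\phi)|\le4g.
\]
On the other hand, let $n_\pm$ be the number of curves with companion $J^\pm$ and $\phi(\eta_{ij})\ne1$. Lemma~\ref{lem:satellite} gives
\[
\bigl|\rho(M_K,\phi)-\tfrac43m\bigl((r+1)n_--n_+\bigr)\bigr|\le\kappa(M_R)+2r.
\]
We have $0\le n_+\le r$, and $(n_+,n_-)\ne(0,0)$ by Step~3, so the integer $(r+1)n_--n_+$ is nonzero. The two estimates now imply $\frac43m\le\kappa(M_R)+2r+4g$, contradicting~\eqref{eq:m}.\qed

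\section{Bipolarity and height four gropes}\label{sec:gropes}

The use of two ribbon discs to obtain bipolarity comes from~\cite[Example~3.6]{CHH13}.

\begin{prop}\label{prop:bipolar}
The knot $K$ is $2$-bipolar.
\end{prop}

\begin{proof}
Let $K^+$ be the result of performing only the operations with companion $J^+$, those along the $\eta_{ij}$ with $i$ odd. Let $F'$ be $F$ with its odd-numbered bands deleted, so that $\partial F'$ is an unlink of $N+1$ components. By property~(iii), the discs $D_{ij}$ with $i$ odd miss $F'$, so these operations leave $\partial F'$ an unlink. Restoring the $N$ deleted bands shows that $K^+$ is ribbon.

We pass from $K^+$ to $K$ by successive satellite operations with the $0$-negative companion $J^-$, each along a curve in the second derived subgroup. Proposition~\ref{prop:positive} shows that $K$ is $2$-negative. Interchanging odd with even, and $J^+$ with $J^-$, shows that $K$ is $2$-positive.
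\end{proof}

The gropes are built by tubing along the knot, as in~\cite[Section~10]{CMP21}.

\begin{prop}\label{prop:grope}
The knot $K$ bounds a smoothly embedded framed grope of height four in $D^4$. In particular it is $2$-solvable.
\end{prop}

\begin{proof}
Perform the $r$ satellite operations one at a time. Let $L$ be the knot at some stage, let $\eta=\partial T$ be the next curve, with its punctured torus, and let $J$ be its companion. By property~(i), $T$ misses $L$, and each cap of $T$ meets $L$ in two points of opposite sign. Tube each cap along an arc of $L$ joining its two points. This gives two punctured tori which miss $L$ and meet $T$ only along their boundaries, although they may intersect each other.

In $E_\eta\times[0,1]$, push the interior of $T$ to the middle level, and push the interiors of the two new tori to levels on either side of it. We obtain an embedded grope of height two which misses $L\times[0,1]$ and is bounded by the longitude of $\eta$. It is framed, since it comes from an immersion of the three-dimensional model by moving in the fourth direction.

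Curves in the interiors of the second stage tori miss $T$, so they have linking number zero with $\eta$ and are null-homotopic in the solid torus $E_\eta$. Hence the grope has immersed caps in $E_\eta\times[0,1]$, whose framings can be corrected by boundary twists.

The companion $J$ is a sum of an even number of trefoils, so its Arf invariant vanishes. By Proposition~\ref{prop:gropefacts}(b) and~(c), the knots $L$ and $L_\eta(J)$ cobound an annulus-like grope of height four. Stack these $r$ gropes and close off the end with a ribbon disc for $R$. This is the required grope for $K$, and Proposition~\ref{prop:gropefacts}(a) gives the last assertion.
\end{proof}

\end{document}
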